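# The principle of minimum charge is exact with a linear number of reflections

Claude

*Autonomous unpublished manuscript*

**Synopsis.** Proof that minimum charge phasing recovers a randomly perturbed crystal structure from a bounded number of reflections per atom.

**Abstract.** The principle of minimum charge selects, among all non-negative densities with the measured structure factor amplitudes, the one of smallest total charge. Its support so far has been heuristic and numerical. Here it is proved for crystals in any dimension. Take any arrangement of $s$ well separated point atoms, and displace the atoms independently at random by a small fixed fraction of the interatomic distance. With probability $1-O(1/s)$, the $O(s)$ reflections of lowest order make the true structure the only minimizer, up to translation and inversion. The competing densities are arbitrary positive measures, and $F(000)$ is not given. The number of reflections is optimal up to a constant factor. The error per atom is at most proportional to the error in the normalized amplitudes, with a constant independent of $s$. It follows that the global minima of Kalugin's scheme $\rho=|\psi|^2$ converge to the true structure at an explicit rate.

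## 1. Introduction

A direct method ranks the possible sets of phases by a figure of merit. Two questions then arise: whether the best set is the true one, and how to find it. This article answers the first question for a particularly simple figure of merit.

Elser (1999) proposed to choose the phases that allow a non-negative density of least total charge. Kalugin (2001) turned this proposal into a constrained minimization by writing the density as $|\psi|^2$, which also extrapolates the data beyond the measured reflections. He derived weights that make the method correct for one atom per cell, and argued that they should work whenever the peaks of the map do not overlap. The evidence for larger structures consisted of tests on a crystal with five atoms and on two quasicrystals.

Rigorous results on the phase problem usually require the $s(s-1)$ Patterson peaks to be recoverable, and hence use of the order of $s^2$ amplitudes. This applies to the methods of Chen, Eldar & Goldsmith (2013), Beinert & Plonka (2017) and Beinert & Rezaei (2023). In a real crystal the number of reflections grows only as $s$, and the Patterson peaks overlap heavily. Counting of constraints suggests that the solution is still unique (Elser, Lan & Bendory, 2018).

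On a grid of $n$ points, Bendory & Edidin (2020) conjectured generic uniqueness among sparse signals for $s$ proportional to $n$. Ghosh & Rigollet (2023) obtained local stability for symmetric random signals with $s\le n/\log^5n$. Zhang & Zhang (2026) proved generic local stability on random supports of size $n^{1-\varepsilon}$, and global stability for non-negative signals on a known random support of size $O(\sqrt n)$. None of these results compares the true structure with all non-negative densities when the Patterson peaks overlap.

We make this comparison with $O(s)$ reflections, with no logarithmic factor and with no restriction of the atoms to a grid. The random model is that of smoothed analysis (Spielman & Teng, 2004). The central step is to convolve the Patterson function with the structure, as in superposition methods (Buerger, 1959), and to evaluate the result at the atoms.

Several tools are borrowed. Maurey's sampling argument (Pisier, 1981) is used at many scales, as by Rudelson & Vershynin (2008), Bourgain (2014) and Haviv & Regev (2015). Replacing a union bound over all competitors by one over a small family of sets is the idea of the container method (Balogh, Morris & Samotij, 2015; Saxton & Thomason, 2015). Lemma 2 is an estimate of the kind used in super-resolution (Candès & Fernandez-Granda, 2013). The standard concentration inequalities invoked by name are in Boucheron, Lugosi & Massart (2013).

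## 2. Method

### 2.1. Model of the structure

The unit cell is $\mathbb R^d/\mathbb Z^d$, and $|\cdot|$ is the maximum norm of a vector. Fix $\kappa>0$ and $a\ge1$. Choose arbitrary charges $a_1,\dots,a_s\in[1,a]$ and arbitrary reference sites at mutual distances at least $2\kappa s^{-1/d}$. The positions $r_j$ are independent, and $r_j$ is uniform in the cube of side $\kappa s^{-1/d}$ centred at the $j$th site. The atoms thus always respect a minimal distance. Put
$$\mu=\sum_j a_j\delta_{r_j},\qquad Q=\sum_j a_j,\qquad F_k=\hat\mu(k)=\int e^{-2\pi ik\cdot x}\,d\mu(x).$$
We write $\|b\|$ for the total variation of a measure $b$, and $\tilde b$ for its image under $x\mapsto-x$.

### 2.2. Optimization criterion and constraints

The amplitudes are measured on $\Xi=\{k\in\mathbb Z^d:0<|k|\le N\}$. In its extrapolating form, the principle of minimum charge asks to minimize $\|\nu\|$ over all measures $\nu\ge0$ with $|\hat\nu(k)|=|F_k|$ on $\Xi$. To allow for errors, we consider every $\nu\ge0$ such that
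$$\big||\hat\nu(k)|-|F_k|\big|\le\zeta(|F_k|+\sqrt s)\quad(k\in\Xi),\qquad \|\nu\|\le Q+\zeta s. \tag{1}$$

Let $B_j=\{x:|x-r_j|\le1/N\}$. The errors in charge, position and sharpness are
$$\alpha_j=\nu(B_j)-a_j,\qquad \beta_j=N\!\int_{B_j}(x-r_j)\,d\nu,\qquad \gamma=\int\min\big(1,N\min_j|x-r_j|\big)^2d\nu .$$
Their sum $\Delta=\sum_j(|\alpha_j|+|\beta_j|)+\gamma$ vanishes only for $\nu=\mu$.

**Theorem.** *There are positive constants $C_0,C_1,\zeta_0$, depending only on $d,\kappa,a$, such that the following holds for $N=\lceil C_0s^{1/d}\rceil$ with probability at least $1-C_1/s$. Every measure $\nu\ge0$ satisfying (1) with $0\le\zeta\le\zeta_0$ has, after a translation and possibly an inversion,*
$$\Delta\le C_1\zeta s .$$
*In particular, the minimum charge equals $Q$, and it is attained only by the translates of $\mu$ and $\tilde\mu$.*

Further reflections only shrink the feasible set, so the last statement also holds for all larger $N$. The proof is completed in §3.2.

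### 2.3. Kernels and typical structures

Until the end of §3.2, and in the appendices, lengths are multiplied by $N$. The cell then has volume $n=N^d$ and is divided into unit cubes $I$. Wave vectors lie in $N^{-1}\mathbb Z^d$, and the data cover $0<|k|\le1$. Put
$$p=s/n,\qquad \ell=\kappa p^{-1/d},\qquad A=\log(1/p),\qquad \varepsilon=p^{1/40}.$$
The atoms are $\ell$-separated, and the sum of their probability densities is at most $\ell^{-d}$.

We first take $C_0$ large, so that $p$ is a small constant, and then take $s$ large. Smaller $s$ are covered by increasing $C_1$. We choose $\zeta_0$ so that $\zeta\le\varepsilon$. The notation $X\lesssim Y$ or $X=O(Y)$ means $X\le CY$ with $C$ independent of $p$ and $s$. The notation $X\lessapprox Y$ or $X=\tilde O(Y)$ allows in addition a fixed power of $A$.

Write $\langle u\rangle_X=n^{-1}\sum_{k\in X}u(k)$, so that $\|f\|_2^2=\langle|\hat f|^2\rangle$. A *kernel* is a function whose Fourier coefficients are the values of a fixed smooth function of compact support. By Poisson summation, a kernel $W$ and its derivatives decay faster than any power, uniformly in $N$. Hence $\sum_j|W(r_j-x)|\lesssim1$, and for each fixed $m$
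$$\sum_{j:\,|r_j-x|\ge R}|W(r_j-x)|\lesssim R^{-m}\qquad(R\ge1). \tag{2}$$

We use the following kernels.

- $K$ has $\hat K=\chi$, where $0\le\chi\le1$ is even, not identically zero, and supported in the shell $\Omega=\{\frac12\le|k|\le1\}$.
- $G$ stands for any of $K,\partial_1K,\dots,\partial_dK$. For a symmetric set $\Gamma\subset\Omega$, the function $G_\Gamma$ is obtained from $G$ by deleting the coefficients in $\Gamma$.
- $V$ has $\hat V$ real and even, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Also $\hat V_2(k)=\hat V(k/2)$.

If $f$ has spectrum in $|k|\le2$, then $f=V_2*f$. This gives
$$\sum_j|f(r_j)|^q\le\sum_I\sup_I|f|^q\lesssim\|f\|_q^q\qquad(q=1,2). \tag{3}$$
The *grid version* of a measure $b$ is $b^\circ=8^{-d}\sum_z(V_2*b)(z)\delta_z$, where $z$ runs over the grid of mesh $1/8$. It has the same coefficients as $b$ for $|k|\le2$, and $\|b^\circ\|\lesssim\|b\|$.

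Appendix A shows that (P1) and (P2) below hold with probability $1-O_p(1/s)$, and proves (P3).

**(P1)** For every unit cube $I$, there are $O(ps)$ pairs $i\ne j$ with $r_i-r_j\in I$, and $O(ps)$ pairs $i,j$ with $r_i+r_j\in I$.

**(P2)** $\big\langle(|F|/\sqrt s-A)_+^2\big\rangle_{|k|\le1}\lesssim p$.

**(P3)** For a deterministic family of at most $e^H$ sets, with probability at least $1-e^{-H}$ every member $X$ contains $O(p\operatorname{vol}X+H)$ atoms.

We assume (P1), (P2), and (P3) for the families specified below. None of these families depends on $\nu$. With $S=\sum a_j^2$, property (P1) gives
$$\|G*\mu*\tilde\mu-SG\|_\infty+\|G*\mu*\mu\|_\infty\lesssim ps. \tag{4}$$
Property (P2) gives, for $t\ge2A$ and $|\Gamma|\le s$,
$$\#\{k\in\Omega:|F_k|\ge t\sqrt s\}\lesssim st^{-2},\qquad \langle|F|^2\rangle_\Gamma\lessapprox ps. \tag{5}$$
Separation alone gives $\langle|F|^2\rangle_{|k|\le1}\le\|V*\mu\|_2^2\lesssim s$.

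### 2.4. Triple convolutions at the atomic positions

The next lemma says that, at most atoms, a convolution of three measures is accounted for by the high peaks of the pairwise convolutions. The three measures may depend on the structure in any way.

Let $\varphi$ have spectrum in $|k|\le1$ and $\|\varphi\|_2\lessapprox s$. Its *peak part* is $g=V*\xi$, where $\xi=\varphi\,1_{\{|\varphi|\ge\varepsilon s\}}$. By (3) and $\varphi=V*\varphi$,
$$\|\varphi-g\|_\infty\lesssim\varepsilon s,\qquad \|g\|_1\lesssim\|\xi\|_1\lessapprox s/\varepsilon,\qquad \operatorname{supp}\xi\text{ meets }\tilde O(\varepsilon^{-2})\text{ unit cubes}. \tag{6}$$
From (P1), (3) and (6),
$$\sum_j|(\mu*g)(r_j)-a_j\varphi(0)|+\sum_j|(\tilde\mu*g)(r_j)|\lessapprox\varepsilon s^2. \tag{7}$$
Errors are measured by the subadditive quantity $\|u\|_*=\sum_j\min(|u(r_j)|,s)$.

**Lemma 1.** *Let $|\Gamma|\le\varepsilon^2s$. Let $b_1,b_2,b_3$ be real measures with $\|b_i^\circ\|\lesssim s$ and $\langle|\hat b_i|^6\rangle_{\Omega\setminus\Gamma}\lessapprox s^3$. Let $g_1$ be the peak part of $\varphi_1=G_\Gamma*b_2*b_3$, and define $g_2,g_3$ similarly. Then*
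$$\Big\|G_\Gamma*b_1*b_2*b_3-\sum_ib_i*g_i\Big\|_*\lessapprox\varepsilon s^2 .$$

*Proof.* Hölder's inequality gives $\|\varphi_i\|_2\lessapprox s$. We may replace each $b_i$ by $b_i^\circ$. Put $\theta=\varepsilon^3$, $\delta=\varepsilon^{12}$ and $\bar b_i(z)=\min(|b_i(z)|,1/\theta)$.

*Step 1: heavy cubes.* Let $\lambda_i=\sum_{j,z}\bar b_i(z)\delta_{r_j-z}$. Let $U_i$ be the union of the unit cubes whose $\lambda_i$-mass exceeds $\delta s$. We claim that $\lambda_i(U_i)\lesssim s$.

For a union $U$ of $J$ unit cubes, let $M(z)=\#\{j:r_j-z\in U\}$. By (P1), applied to each pair of cubes, $\sum_zM(z)(M(z)-1)\lesssim J^2ps$. Since $M\le1+M(M-1)$,
$$\lambda_i(U)\le Cs+O(J^2ps/\theta),$$
where $\|b_i\|\le Cs$. For $J\le\lceil3C/\delta\rceil$ the last term is $O(\varepsilon^{13}s)$, so $\lambda_i(U)\le2Cs$. Hence $U_i$ cannot contain $\lceil3C/\delta\rceil$ cubes, and the claim follows.

*Step 2: random rounding.* Round every value $b_i(z)$ independently to one of the two adjacent multiples of $1/\theta$, preserving its mean. Call the result $b_i'=b_i+y_i$. Then
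$$\mathbb Ey_i(z)=0,\qquad \mathbb Ey_i(z)^2\le\bar b_i(z)/\theta,\qquad \mathbb P(b_i'(z)\ne0)=\theta\bar b_i(z),\qquad \mathbb E\|b_i'\|=\|b_i\|.$$
Put $T=G_\Gamma*b_1*b_2*b_3$ and $f=G_\Gamma*b_1'*b_2'*b_3'$. Independence and Parseval's identity give $\mathbb E\|f\|_2^2\lessapprox\theta^{-3}s^3$. Expanding $f$, we write
$$f=T+\sum_iy_i*(\varphi_i1_{U_i})+Y .$$
Here $Y$ consists of the terms $y_i*(\varphi_i1_{U_i^c})$ and the terms containing two or three of the $y_i$.

By (3), the first kind of term satisfies
$$\mathbb E\sum_j|y_i*(\varphi_i1_{U_i^c})(r_j)|^2\le\theta^{-1}\int_{U_i^c}|\varphi_i|^2d\lambda_i\lessapprox\theta^{-1}\delta s^3.$$

For the other terms, convolve $\lambda_i$ with the inversion of another $\bar b_l$. The result gives each unit cube mass $O(\delta s^2+s/\theta)=O(\delta s^2)$, as one sees by splitting $\lambda_i$ into its parts outside and inside $U_i$. A further convolution of this kind gives cube masses $O(\delta s^3)$. Moreover $\|G_\Gamma*b_i\|_2^2\lessapprox s$ and $\|G_\Gamma\|_2\lesssim1$. The same variance calculation therefore bounds the quadratic terms by $\tilde O(\theta^{-2}\delta s^3)$ and the cubic term by $O(\theta^{-3}\delta s^3)$. Thus
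$$\mathbb E\sum_j|Y(r_j)|^2\lessapprox\varepsilon^3s^3 .$$

The expected number of $j$ for which $b_i'$ does not vanish on $r_j-U_i$ is at most $\theta\lambda_i(U_i)\lesssim\theta s$. By Markov's inequality we can fix a rounding for which this number, $\|b_i'\|$, $\|f\|_2^2$ and $\sum_j|Y(r_j)|^2$ are all at most a constant times their expectations. In particular $\|Y\|_*\lessapprox\varepsilon s^2$.

*Step 3: $f$ is small at most atoms.* The measures $\theta b_i'$ are integer valued and have norm at most $\varepsilon^2s$. There are $\exp\tilde O(\varepsilon^2s)$ choices of three such measures together with $\Gamma$ and $G$. The sets $\{|f|\ge\varepsilon s\}$ therefore belong to a deterministic family, to which we apply (P3) with $H=\varepsilon s$. Our set has volume $\tilde O(\varepsilon^{-11}s)$, so it contains $O(\varepsilon s)$ atoms. Hence $\|f\|_*\lesssim\varepsilon s^2$.

*Step 4: the remaining terms.* Call a grid point $z$ large for $b_i$ if $|b_i(z)|\ge1/\theta$. There are $O(\theta s)$ such points. Call $j$ good if the following hold for each $i$:

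- $b_i'$ vanishes on $r_j-U_i$;
- for no large $z$ is $r_j-z$ within distance $\ell/3$ of $\operatorname{supp}\xi_i$.

A large point and a unit cube together exclude at most one atom. By (6), only $\tilde O(\theta\varepsilon^{-2}s)=\tilde O(\varepsilon s)$ indices are not good, and they contribute $\tilde O(\varepsilon s^2)$ to $\|\cdot\|_*$.

For a good $j$ we have $y_i=-b_i$ on $r_j-U_i$, and this set contains no large point. It remains to compare $b_i*(\varphi_i1_{U_i})$ with $b_i*g_i$. Their difference, summed in absolute value over the good atoms, is at most
$$\|\varphi_i-g_i\|_\infty\lambda_i(U_i)+\int_{U_i^c}|g_i|\,d\lambda_i+O(\|b_i\|\,\|\xi_i\|_1\ell^{-d}).$$
The last term accounts for the large points, by (2). The three terms are $O(\varepsilon s^2)$, $\tilde O(\delta s^2/\varepsilon)$ and $\tilde O(ps^2/\varepsilon)$. ∎

The moment hypothesis of the lemma will always be checked as follows. Suppose that $|\hat b|\lesssim A^5\sqrt s$ on all but $O(s)$ points of $\Omega$, and that $|\hat b|\lesssim\varepsilon^{-6}\sqrt s$ on $\Omega\setminus\Gamma$. Then
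$$\langle|\hat b|^6\rangle_{\Omega\setminus\Gamma}\lesssim(A^{30}+p\varepsilon^{-36})s^3\lessapprox s^3. \tag{8}$$

### 2.5. The role of positivity

Because $\nu$ is non-negative and has no excess charge, its error is controlled by a difference map evaluated at the true atoms alone.

**Lemma 2.** *Let $\nu\ge0$, $\|\nu\|\le Q+\zeta s$ and $D=\nu-\mu$. Then*
$$\|D^\circ\|\lesssim\Delta\lesssim\sum_G\sum_j|(G*D)(r_j)|+\zeta s .$$

*Proof.* Let $\gamma(X)$ be the part of the integral $\gamma$ taken over $X$. Taylor expansion at the atoms gives
$$\Big|\int f\,dD\Big|\lesssim\sum_j\big(|\alpha_j|+|\beta_j|+\gamma(B_j)\big)\|f\|_{C^2(B_j)}+\int_{(\cup B_j)^c}|f|\,d\nu .$$
The mass of $\nu$ outside the $B_j$ is at most $\gamma$. Taking $f=V_2(z-\cdot)$ and summing over the grid proves the first inequality.

The cubes $X_j=\{|x-r_j|<\ell/2\}$ are disjoint. By the same Taylor estimate and (2), we may replace $(G*D)(r_j)$ by $\int_{X_j}G(r_j-x)\,dD(x)$, with errors whose absolute values sum to $O(\Delta/\ell)$.

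As $N\to\infty$, the kernel $K$ converges with its derivatives on compact sets to the inverse Fourier transform of $\chi$. This limit has a strict, non-degenerate global maximum at $0$, and the decay of $K$ is uniform. Hence $\nabla^2K(0)$ has a bounded inverse, and $K(x)\le K(0)-c\min(1,|x|)^2$ for a constant $0<c\le K(0)$. Therefore
$$\sum_j\int_{X_j}K(r_j-x)\,dD\le K(0)(\|\nu\|-Q)-c\gamma ,$$
which bounds $\gamma$. The expansions
$$\int_{X_j}K(r_j-x)\,dD=K(0)\alpha_j+O(\gamma(X_j)),\qquad \int_{X_j}\nabla K(r_j-x)\,dD=-\nabla^2K(0)\beta_j+O(\gamma(X_j))$$
then bound $\sum|\alpha_j|$ and $\sum|\beta_j|$. The term $O(\Delta/\ell)$ is absorbed on the left because $\ell$ is large. ∎

## 3. Results

Let $\nu$ satisfy (1). On the measured reflections,
$$|\hat\nu|\le2|F|+\sqrt s,\qquad |\hat\nu|^2-|F|^2=O\big(\zeta(|F|^2+s)\big). \tag{9}$$
Choose a non-negative kernel $W$ with spectrum in $|k|\le1$ and $W\gtrsim1$ on $|x|\le1$. Then
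$$\sum_I\nu(I)^2\lesssim\|W*\nu\|_2^2\lesssim s. \tag{10}$$

### 3.1. Approximate recovery

We first show that $\nu$ overlaps almost completely with a single copy of the structure. Put $P=\langle\chi|F|^2\rangle$. By (4), $P$ is of order $s$.

Let $\Gamma=\{k\in\Omega:|F_k|\ge\varepsilon^{-6}\sqrt s\}$. By (5), (8) and (9), Lemma 1 applies with $G=K$ to the triples $(\nu,\tilde\nu,\mu)$ and $(\mu,\tilde\mu,\mu)$. The two triple convolutions differ by $\tilde O(\zeta s^{3/2})$ in $L^2$, and hence by $\tilde O(\varepsilon s^2)$ in $\|\cdot\|_*$.

Both $K_\Gamma*\nu*\tilde\nu$ and $K_\Gamma*\mu*\tilde\mu$ equal $P+\tilde O(\varepsilon s)$ at the origin. By (7), the second triple gives approximately $2a_jP$ at $r_j$, while the term $\mu*g_3$ of the first triple gives only $a_jP$. The rest must come from the overlap of $\nu$ with the structure. Precisely, let $g_1$ and $g_2$ be the peak parts of $K_\Gamma*\tilde\nu*\mu$ and $K_\Gamma*\nu*\mu$. Then
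$$\sum_j\min\big(|(\nu*g_1+\tilde\nu*g_2)(r_j)-a_jP|,\,s\big)\lessapprox\varepsilon s^2 .$$
Let $\mathcal J$ be the set of indices at which the absolute value is less than $s$. It omits $\tilde O(\varepsilon s)$ indices. Summing over $\mathcal J$ gives
$$\int\Psi\,d\nu\ge PQ-\tilde O(\varepsilon s^2),\qquad \Psi(z)=\sum_{j\in\mathcal J}\big[g_1(r_j-z)+g_2(r_j+z)\big]. \tag{11}$$

Let $P_*$ be the larger of the maxima of $K*\tilde\nu*\mu$ and $K*\nu*\mu$. These functions have mean zero, so $0\le P_*\lesssim s$. By (5), (6) and (9), $g_i\le P_*+\tilde O(\varepsilon s)$.

Let $W_i$ be the $\varepsilon^{-1/d}$-neighbourhood of $\operatorname{supp}\xi_i$. It meets $\tilde O(\varepsilon^{-3})$ unit cubes. Put
$$M(z)=\#\{j:r_j-z\in W_1\}+\#\{j:r_j+z\in W_2\}.$$
By (2) with $m=2d$ and (6), the terms of $\Psi(z)$ not counted by $M(z)$ total $\tilde O(\varepsilon s)$. Thus $\Psi\le P_*+\tilde O(\varepsilon s)$ wherever $M\le1$, and $\Psi\lessapprox\varepsilon^{-3}s$ everywhere.

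If $M(z)\ge2$, then a difference of two distinct atomic positions lies in $W_1-W_1$ or $W_2-W_2$, or a sum of two positions lies in $W_1+W_2$. By (P1), applied to each pair of cubes, the set $\{M\ge2\}$ meets $\tilde O(\varepsilon^{-6}ps)$ unit cubes. By (10) and the Cauchy–Schwarz inequality, its $\nu$-mass is $\tilde O(\varepsilon^{17}s)$. Since $\nu\ge0$,
$$\int\Psi\,d\nu\le P_*\|\nu\|+\tilde O(\varepsilon s^2).$$
The bound on the charge in (1), together with (11), now yields $P_*\ge P-\tilde O(\varepsilon s)$.

Translate $\nu$, and invert it if necessary, so that the maximum is attained at the origin:
$$P_*=\sum_ja_j(K*\nu)(r_j)=\langle\chi\operatorname{Re}(\bar F\hat\nu)\rangle .$$
The gradient with respect to translations vanishes there. The same expression for $\mu$ has zero gradient because $\nabla K$ is odd. Hence $D=\nu-\mu$ satisfies
$$\sum_ja_j(\nabla K*D)(r_j)=0. \tag{12}$$
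Also $\langle\chi|\hat D|^2\rangle=\langle\chi|\hat\nu|^2\rangle+P-2P_*\lessapprox\varepsilon s$. Lemma 2, (3) and the Cauchy–Schwarz inequality give
$$\Delta\lessapprox\varepsilon^{1/2}s. \tag{13}$$

### 3.2. Exact recovery

Suppose, for a contradiction, that $\Delta>\zeta s/\varepsilon$. We magnify the error by setting $\tau=\Delta/s$ and $h=D/\tau$. By (13), $\tau\lessapprox\varepsilon^{1/2}$. By Lemma 2 and (9),
$$\|h^\circ\|\lesssim s,\qquad \tau|\hat h|\le3|F|+\sqrt s,\qquad 2\operatorname{Re}(\bar F\hat h)+\tau|\hat h|^2=O\big(\varepsilon(|F|^2+s)\big), \tag{14}$$
the last two relations holding on $\Omega$.

Lemma 1 says nothing about a small fraction of the reflections or of the atoms. The following lemma, proved in Appendix B, shows that $h$ cannot concentrate on either.

**Lemma 3.** *With probability $1-O_p(1/s)$, every real measure $h$ satisfying (14) for some $\tau\in(0,1]$ has the following properties.*

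*(i) For $t\ge A^5$, one has $\#\{k\in\Omega:|\hat h(k)|\ge t\sqrt s\}\lesssim st^{-1/2}$.*

*(ii) The numbers $u_j=(G*h)(r_j)$ satisfy $\sum_{j:\,|u_j|\ge\varepsilon^{-1/4}}|u_j|\lessapprox\varepsilon^{1/40}s$.*

Now let $\Gamma$ be the set of $k\in\Omega$ at which $|F|$ or $|\hat h|$ is at least $\varepsilon^{-6}\sqrt s$. By (5) and (i), $|\Gamma|\lesssim\varepsilon^3s$, and (8) holds for both $\mu$ and $h$. Multiply the last relation of (14) by $\hat G_\Gamma F$. Using (3) and (8), we obtain
$$\|G_\Gamma*h*\tilde\mu*\mu+G_\Gamma*\tilde h*\mu*\mu\|_*\lessapprox\varepsilon^{1/2}s^2 .$$
Apply Lemma 1 to both convolutions. The resulting terms are of three kinds.

1. Terms $\mu*g$ and $\tilde\mu*g$ are evaluated by (7). Together they give $a_j\sigma$ at $r_j$, where
$$\sigma=(G_\Gamma*h*\tilde\mu)(0)+2(G_\Gamma*\tilde h*\mu)(0),\qquad |\sigma|\lessapprox s .$$

2. The term containing $\tilde h$ as its outer factor vanishes. Indeed, $\|G_\Gamma*\mu*\mu\|_\infty\lessapprox ps$ by (4) and (5), so the peak part is zero.

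3. The last term is $h*g$, where $g$ is the peak part of $G_\Gamma*\tilde\mu*\mu=SG+\tilde O(ps)$. Here $\|g-SG\|_\infty\lesssim\varepsilon s$, and $\xi$ is supported in $|x|\le\ell/4$. At most one atom lies at distance less than $\ell/2$ from a given point $z$, so (2) gives $\sum_j|(g-SG)(r_j-z)|\lesssim\varepsilon s$. Since $\|h^\circ\|\lesssim s$, we may replace $(h*g)(r_j)$ by $Su_j$ with total error $O(\varepsilon s^2)$.

With $\omega=-\sigma/S$, so that $|\omega|\lessapprox1$, it follows that
$$\sum_j\min(|u_j-a_j\omega|,1)\lessapprox\varepsilon^{1/2}s .$$
Use this bound where $|u_j|<\varepsilon^{-1/4}$, and use (ii) elsewhere. The result is
$$\sum_j|u_j-a_j\omega|\lessapprox\varepsilon^{1/40}s. \tag{15}$$

For $G=K$ we have $\sigma=3\langle\chi\operatorname{Re}(\bar F\hat h)\rangle_{\Omega\setminus\Gamma}$, which is $\tilde O(\varepsilon^{1/2}s)$ by (14). For $G=\partial_mK$, equation (12) says that $\sum a_ju_j=0$, and then (15) gives $|\omega|\lessapprox\varepsilon^{1/40}$. In all cases, therefore, $\sum_j|u_j|\lessapprox\varepsilon^{1/40}s$.

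Dividing the second inequality of Lemma 2 by $\tau$ now gives $s\lessapprox\varepsilon^{1/40}s$. This is false when $p$ is small enough. Hence $\Delta\le\zeta s/\varepsilon$, and the Theorem is proved. ∎

### 3.3. Densities of the form $|\psi|^2$

We return to fractional coordinates. Kalugin's scheme minimizes $\int\rho$ for $\rho=|\psi|^2$, where $\psi$ has $m$ real components with spectrum in $\Lambda=\{|k|\le L\}$. The constraints are $|\hat\rho(k)|=w_k|F_k|$ on $\Xi$. For a cubic $\Lambda$, his weights can be taken to be the Fourier coefficients of $\eta^2$, where
$$\hat\eta(k)\propto\prod_{i=1}^d\cos\frac{\pi k_i}{2(L+1)}\quad(k\in\Lambda),\qquad \int\eta^2=1 .$$

**Corollary.** *Let $m(m+1)/2\ge(2N+1)^d$ and $L\ge C_2N$, with $C_2=C_2(d,\kappa,a)$. On the event of the Theorem, every global minimizer of this scheme satisfies $\Delta\le C_2(N/L)^2s$, after a translation and possibly an inversion.*

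*Proof.* We have $0\le w_k\le1$ and $1-w_k=\frac12\sum_l(\hat\eta(l)-\hat\eta(l-k))^2$. For a unit step $k$ this equals $1-\cos\frac{\pi}{2(L+1)}$. The triangle inequality in $\ell^2$ gives $1-w_k\lesssim|k|^2/L^2$ for all $k$.

The density $\sum_ja_j\eta(x-r_j)^2$ has charge $Q$ and satisfies the constraints. Fixing its coefficients for $|k|\le N$ imposes $R=(2N+1)^d$ real linear equations on a positive semidefinite Gram matrix. Any feasible system of $R$ such equations has a solution of rank $r$ with $r(r+1)/2\le R$ (Barvinok, 1995; Pataki, 1998). So $m$ components suffice to reach charge $Q$. Every global minimizer therefore satisfies (1) with $\zeta=O(N^2/L^2)$. ∎

Thus $O(\sqrt s)$ components, and a set $\Lambda$ larger than $\Xi$ by a constant factor, give any prescribed accuracy per atom.

### 3.4. The number of reflections

The order $s$ cannot be improved. Suppose that fewer than $d(s-1)$ independent intensities are measured. They form a real analytic function of the $ds$ atomic coordinates, and this function has locally constant rank outside a null set. Its level set through almost every structure therefore has dimension greater than $d$. Such a level set contains structures of the same charge $Q$ that are not translates of $\mu$ or $\tilde\mu$.

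Nor can a linear bound hold for all structures without restriction. If $s-1$ is a prime power, a perfect difference set modulo $q=s^2-s+1$ (Singer, 1938) gives a one-dimensional structure of $s$ unit atoms with $|F_k|=\sqrt{s-1}$ for $0<k<q$. One atom of charge $\sqrt{s-1}$ fits all these amplitudes.

## 4. Summary and discussion

For randomly displaced atoms, the principle of minimum charge gives the true structure once the resolution reaches a fixed fraction of the interatomic distance. This fraction and the tolerated relative error do not depend on the number of atoms. The Patterson function need not have any isolated peak away from the origin. No knowledge of the number of atoms, their charges or their separation enters the minimization.

The result has three limitations. First, the constant $C_0$ produced by the proof is very large, so it does not give a practical resolution limit. Second, the Theorem identifies the global minimum but does not show that any algorithm finds it quickly. Third, independent displacements destroy point symmetry and quasiperiodicity. Periodic approximants may serve as reference sites, but exactly symmetric crystals and ideal quasicrystals are not covered.

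## Appendix A. Properties of typical structures

**(P1).** Condition on $r_i$. The expected number of $j\ne i$ with $r_i-r_j\in I$, or with $r_i+r_j\in I$, is $O(\ell^{-d})=O(p)$. At most $2^d$ atoms have $2r_j\in I$. Each count therefore has mean $O(ps)$. By separation, moving one atom changes it by $O(1)$. McDiarmid's inequality and a union bound over the cubes give failure probability $O(ne^{-cp^2s})$.

**(P2).** Put $\Phi(z)=(|z|-A)_+^2$ for $z\in\mathbb C$, and $Z=\langle\Phi(F/\sqrt s)\rangle_{|k|\le1}$. Hoeffding's inequality gives
$$\mathbb E\,\Phi\big((F_k-\mathbb EF_k)/\sqrt s\big)\lesssim e^{-cA^2}\le p .$$
Parseval's identity for the mean density gives $\langle|\mathbb EF|^2\rangle\lesssim s\ell^{-d}\lesssim ps$. Hence $\mathbb EZ\lesssim p$.

The gradient of $\Phi$ is Lipschitz, and $|\nabla\Phi(z)|\le2|z|$. Replacing $r_j$ by an independent copy $r_j'$ changes $Z$ by
$$s^{-1/2}a_j\,[v(r_j')-v(r_j)]+O(1/s),\qquad v(x)=\big\langle\operatorname{Re}\big(\overline{\nabla\Phi(F_k/\sqrt s)}\,e^{-2\pi ik\cdot x}\big)\big\rangle_{|k|\le1}.$$
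The function $v$ does not depend on $j$, and $\|v\|_2\lesssim1$. Apply (3) to the separated sets $\{r_j\}$ and $\{r_j'\}$. The squares of the changes sum to $O(1/s)$. The Efron–Stein inequality gives $\operatorname{Var}Z\lesssim1/s$, so (P2) fails with probability $O(1/(p^2s))$.

**(P3).** The number $Z$ of atoms in $X$ is a sum of independent indicators, with $\mathbb EZ\le\ell^{-d}\operatorname{vol}X$. Since $\mathbb Ee^Z\le e^{2\mathbb EZ}$, we have $\mathbb P(Z\ge2\mathbb EZ+2H)\le e^{-2H}$. A union bound finishes the proof.

## Appendix B. Proof of Lemma 3

### B.1. Sampling

*For $1\le t\le\sqrt s$ there is a deterministic family $\mathcal H_t$ of grid measures of norm $O(s)$, with*
$$\log|\mathcal H_t|\lesssim st^{-2}\log^2(t/p),$$
*such that every $h$ in (14) has an approximation $h'\in\mathcal H_t$ whose errors $E_k=|\hat h(k)-\hat h'(k)|$ satisfy*
$$\sum_{k\in\Omega}E_k^2\,1_{\{E_k>t\sqrt s\}}\le s^2t^{-2}. \tag{16}$$

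Since $\|h^\circ\|\le Cs$, the measure $h^\circ$ is the mean of a random element of $\{0,\pm Cs\,\delta_z\}$. Let $h'$ be the average of $m=\lceil C'st^{-2}\log(t/p)\rceil$ independent copies. For large $C'$, Hoeffding's inequality gives
$$\mathbb P(E_k\ge x\sqrt s)\le4(p/t)^{10x^2/t^2}.$$
The left side of (16) then has expectation $O(nst^2(p/t)^{10})$, which is less than $s^2t^{-2}$. The possible averages correspond to multisets of size $m$ on $O(n)$ symbols. There are $\exp O(m\log(e+n/m))$ of these, as required.

### B.2. A small-ball estimate

Let $\Omega^+$ contain one vector from each pair $\pm k$ in $\Omega$.

*There are constants $c,c_*>0$ such that the following holds. For any fixed set $\Gamma\subset\Omega^+$ of sufficiently large size $M\le s$, complex numbers $|v_k|=1$ and real numbers $c_k$,*
$$\mathbb P\big(|\operatorname{Re}(\bar F_kv_k)+c_k|\le c_*\sqrt s\ \text{ for all }k\in\Gamma\big)\le2e^{-cM}. \tag{17}$$

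We use characteristic functions, in the manner of Esseen (1966). Let $Z=(\operatorname{Re}(\bar F_kv_k)+c_k)_{k\in\Gamma}$. For a standard Gaussian vector $g\in\mathbb R^\Gamma$, put
$$f_g(x)=\sum_kg_k\operatorname{Re}(v_ke^{2\pi ik\cdot x}),\qquad \mathcal E(g)^2=\sum_j\mathbb E\sin^2\frac{a_j(f_g(r_j)-f_g(r_j'))}{2\sqrt s},$$
where $r_j'$ is an independent copy of $r_j$. Write the Gaussian function as a Fourier integral, and bound each characteristic function $\phi$ by $|\phi|\le e^{-(1-|\phi|^2)/2}$. Independence of the atoms gives
$$\mathbb E\,e^{-\|Z\|_2^2/(2s)}\le\mathbb E_g\,e^{-\mathcal E(g)^2}.$$

The function $\mathcal E$ is $O(1)$-Lipschitz, because
$$s^{-1}\sum_j\mathbb Ef_g(r_j)^2\le s^{-1}\ell^{-d}\|f_g\|_2^2\lesssim\|g\|_2^2 .$$
For $k\in\Omega$, the means of $e^{2\pi ik\cdot r_j}$ and $e^{4\pi ik\cdot r_j}$ are $O(1/\ell)$. So $\operatorname{Re}(v_ke^{2\pi ik\cdot r_j})$ has variance at least $1/4$.

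Given $r_j$ and $r_j'$, the argument of the sine is Gaussian with variance $O(M/s)=O(1)$. The mean of its squared sine is thus at least a constant times this variance. Summing over $j$ gives $\mathbb E_g\mathcal E^2\gtrsim M$. By Gaussian concentration, $\mathcal E^2\gtrsim M$ outside an event of probability $e^{-c'M}$. Hence $\mathbb E\,e^{-\|Z\|_2^2/(2s)}\le2e^{-c''M}$. Markov's inequality gives (17) when $c_*$ is small.

### B.3. Proof of (i)

Since $|\hat h|\lesssim s$, it suffices to treat dyadic $t$ with $A^5/2\le t\lesssim\sqrt s$. Let $M=\lceil st^{-1/2}\rceil$, so that $M\gtrsim s^{3/4}$. Suppose that $|\hat h|\ge t\sqrt s$ at $2M$ or more points of $\Omega^+$.

Take the approximation $h'\in\mathcal H_{\sqrt t}$. Call $k$ irregular if $E_k>\sqrt{ts}$ or $|F_k|\ge t^{1/3}\sqrt s$. By (16) and (5), there are $O(t^{-1/6}M)$ irregular points. Thus at least $M$ points of $\Omega^+$ satisfy $|\hat h'|\ge t\sqrt s/2$. Take the first $M$ of them in a fixed order, and remove the irregular ones. Call the remaining set $\Gamma$. It has at least $M/2$ elements.

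On $\Gamma$ we have $|\hat h|\ge t\sqrt s/4$, so (14) implies $\tau\lesssim t^{-2/3}$. Divide the last relation of (14) by $2|\hat h|$. Then replace $\hat h$ by $\hat h'$, and replace $\tau$ by the nearest multiple $\tau'$ of $1/s$. The phase factor changes by $O(t^{-1/2})$ and the modulus by at most $\sqrt{ts}$. Hence
$$\Big|\operatorname{Re}\Big(\bar F_k\frac{\hat h'(k)}{|\hat h'(k)|}\Big)+\frac{\tau'}{2}|\hat h'(k)|\Big|\lesssim t^{-1/6}\sqrt s\qquad(k\in\Gamma).$$

For small $p$ this is an event of the form (17). It is specified by $h'$, $\tau'$ and the set of removed points. The logarithm of the number of choices is
$$O\big(st^{-1}\log^2(t/p)+\log s+Mt^{-1/6}\log t\big).$$
Since $t\ge A^5/2$, this is an arbitrarily small multiple of $M$ when $p$ is small and $s$ is large. A union bound shows that none of these events occurs, for any dyadic $t$, except with probability $O(e^{-cs^{3/4}}\log s)$. This proves (i).

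### B.4. Proof of (ii)

By (i) and $|\hat h|\lesssim s$, we have $\|G*h\|_\infty\lesssim\langle|\hat h|\rangle_\Omega\lesssim s^{3/4}$. Consider a dyadic level $u$ with $\varepsilon^{-1/4}/2\le u\lesssim s^{3/4}$. Put $t=u^{3/5}$, take the approximation $h'\in\mathcal H_t$, and define $f$ by
$$\hat f=\hat G\,\hat h'\,1_{\{|\hat h'|\ge2t\sqrt s\}}.$$
Considering separately the cases $E_k\le t\sqrt s$ and $E_k>t\sqrt s$ gives
$$|\hat G\hat h-\hat f|\lesssim\min(|\hat h|,t\sqrt s)+E_k1_{\{E_k>t\sqrt s\}}\qquad\text{on }\Omega .$$
By (i) and (16),
$$\|G*h-f\|_2^2\lesssim A^{10}s+ps\,t^{3/2}\lessapprox su^{9/10}. \tag{18}$$

The sets $\{|f|\ge u/2\}$ form a deterministic family indexed by $\mathcal H_t$ and $G$. Apply (P3) with $H=Cst^{-2}\log^2(t/p)$. We have $s^{1/10}\lesssim H\lessapprox su^{-11/10}$, so the failure probability summed over the levels is $O(e^{-cs^{1/10}}\log s)$.

Use (18) twice with Chebyshev's inequality: once at the atoms, through (3), and once for volume. This gives
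$$\#\{j:|u_j|\ge u\}\lessapprox p\operatorname{vol}\{|G*h|\ge u/4\}+su^{-11/10}.$$
Multiply by $u$ and sum over the dyadic levels. Since $\|G*h\|_1\lesssim\|h^\circ\|\lesssim s$, the sum is $\tilde O(ps+\varepsilon^{1/40}s)$. This proves (ii). ∎
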